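\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\iI}{\mathcal{I}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\qQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\wW}{\mathcal{W}}
\newcommand{\Ob}{\mathcal{O}b}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\vir}{\mathrm{vir}}
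\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\mv}{\mathrm{mv}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\lr}{\longrightarrow}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\title[Virtual Localization without Global Resolutions]{Virtual Localization for Almost Perfect Obstruction Theories without Global Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kiem and Savvas proved a torus localization formula for the virtual structure sheaf of an almost perfect obstruction theory, assuming that the local virtual normal bundles come from a global two-term complex of vector bundles. We remove this assumption, and show that it can fail on a projective fourfold.

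The formula is proved for all tori, with integer coefficients, with cosections, for virtual pullbacks and, on algebraic spaces, at every semisimple element of a linear algebraic group. It follows from an identity without denominators that holds on Artin stacks. As applications, we obtain Lefschetz, wall crossing and non-abelian localization formulas for almost perfect obstruction theories.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Enumerative invariants of a singular moduli stack $X$ are defined through its virtual fundamental cycle \cite{LT,BF} or, in $K$-theory, its virtual structure sheaf $[\oO_X^\vir]$ \cite{Lee}. When a torus $T$ acts with fixed locus $\iota\colon F\to X$, they are usually computed by the virtual localization formula
\begin{equation}\label{intro1}
[\oO_X^\vir]=\iota_*\frac{[\oO_F^\vir]}{e(N^\vir)}.
\end{equation}
For perfect obstruction theories, this is due to Graber-Pandharipande \cite{GP} for cycles and to Qu \cite{Qu} in $K$-theory. These proofs, as well as those in \cite{CKL,Kie}, require a global resolution of the virtual normal bundle $N^\vir$. Aranha, Khan, Latyntsev, Park and Ravi \cite{AKLPR1} removed that requirement for cycles, and Halpern-Leistner \cite{HL} proved a $K$-theoretic non-abelian formula for derived stacks. In both works, $N^\vir$ is a global perfect complex.

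An almost perfect obstruction theory, introduced by Kiem and Savvas \cite{KS1}, provides no such complex. It consists of local perfect obstruction theories whose obstruction sheaves glue to a sheaf $\Ob_X$. In \cite[Theorems 5.13 and 6.1]{KS2}, they prove \eqref{intro1} and its cosection localized version for $T=\bC^*$, with rational coefficients. They assume that the local virtual normal bundles are restrictions of a global complex $[N_0\to N_1]$ of vector bundles \cite[Assumption 5.3]{KS2}, and suggest that this might not be needed.

The closest later result is due to Kuhn, Liu and Thimm \cite[\S2.4]{KLT1}. They treat the almost perfect obstruction theories obtained by symmetrized pullback, on stacks with the resolution property, and remark that the arguments of \cite{AKLPR1} allow one to drop the latter condition (see also \cite{KLT2}). As far as we know, no formula was available for a general almost perfect obstruction theory, even on a projective scheme.

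In this paper we prove the formula with no assumption on $N^\vir$.

\medskip

Let $X$ be a Deligne-Mumford stack with an action of a torus $T$, an equivariant almost perfect obstruction theory and an invariant cosection $\sigma\colon\Ob_X\to\oO_X$, which may be zero. We construct (Theorem~\ref{euler}) a canonical invertible operator $e(N^\vir)$ on the localized $K$-theory of $F(\sigma)$ and prove (Theorem~\ref{main}) that
\begin{equation}\label{intro2}
[\oO_{X,\loc}^\vir]=\iota_*\frac{[\oO_{F,\loc}^\vir]}{e(N^\vir)}\ \in\ K_0^T(X(\sigma))\big[(1-\mu)^{-1}\big],
\end{equation}
where $\mu$ runs over the nontrivial characters of $T$. The operator depends only on the two coherent sheaves $\Omega_X|_F^\mv$ and $\Ob_X|_F^\mv$. It equals $e(N_0)/e(N_1)$ when a global resolution exists, and it is the ratio of the Euler classes of $(\Omega_X|_F^\mv)^\vee$ and $\Ob_X|_F^\mv$ when $F$ is a smooth variety. The assumption of \cite{KS2} is a real restriction: it fails on a projective fourfold, along a fixed component isomorphic to $\bP^3$ (Proposition~\ref{example}).

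Theorem~\ref{main} is more general than \eqref{intro2} in two ways. It applies to the virtual pullback along an equivariant morphism $X\to Y$, where $Y$ may be singular and have a nontrivial action. It also holds equivariantly for any linear algebraic group, with $F$ the fixed locus of a central subtorus or, for algebraic spaces, of any central diagonalizable subgroup. We do not treat disconnected subgroups acting on stacks with nontrivial stabilizers, where the fixed point stack need not be a substack.

\medskip

The proof in \cite{KS2} uses $N_0$ to define a Gysin map $\iota^!$. We use instead the normal sheaf $\pi\colon N\to F$ of $F$ in $X$, which always exists. The moving part of the obstruction theory defines a virtual pullback $\pi^!$, and we show (Theorem~\ref{linear}) that the specialization of $[\oO_X^\vir]$ to the normal cone of $F$ is
\begin{equation}\label{intro3}
\spe_\iota[\oO_X^\vir]=\pi^![\oO_F^\vir]\ \in\ K_0^T(N).
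\end{equation}
Nothing is inverted here, and the identity holds for Artin stacks. After localization, pushforward along the zero section $0\colon F\to N$ is invertible, and \eqref{intro2} follows with $e(N^\vir)^{-1}=0_*^{-1}\pi^!$.

Several ingredients are borrowed. Defining the Euler class by comparing $0_*$ with $\pi^!$ is the idea of \cite{AKLPR1}, and inverting $\iota_*$ through the normal cone goes back to \cite{BFQ}. The proof of \eqref{intro3} uses a variant of the double deformation spaces of \cite{Ros,KKP}. We glue Koszul homology as in \cite{KS1} and handle cosections by $2$-periodic complexes as in \cite{OS}.

\subsection*{Layout of the paper} \S\ref{s2} sets up Gysin maps and virtual pullbacks, and \S\ref{s3} proves their functoriality. In \S\ref{s4} we prove \eqref{intro3}, and in \S\ref{s5} we construct and compute the Euler class. \S\ref{s6} contains the localization formula and the example. Applications are in \S\ref{s7}. The Appendix compares our cosection localized class with that of \cite{KL2,KS2}.

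\subsection*{Notation and conventions} We work over $\bC$. Except for sheaf stacks, all stacks are algebraic, quasi-separated and of finite type. Deligne-Mumford stacks and algebraic spaces with a group action are separated. ``Locally'' refers to the smooth topology, and projective morphisms are representable.

$K_i(Z)$ is the $K$-theory of coherent sheaves with integer coefficients, and $K_0^G(X)=K_0([X/G])$. By d\'evissage, a sheaf supported on a closed substack $Z_0$ has a class in $K_0(Z_0)$. For a vector bundle $W$, $e(W)$ is the operator of tensoring with $\sum(-1)^i\wedge^iW^\vee$. For a complex $[E^{-1}\to E^0]$ we write $E_i=(E^{-i})^\vee$. Cotangent complexes $\bL$ and their pullbacks are truncated to degrees $\ge-1$.

\section{Obstruction Data, Gysin Maps and Virtual Pullbacks}\label{s2}

This preliminary section recasts the constructions of \cite{KS1} in a form that is stable under base change. For this reason we place coherent sheaves on the intrinsic normal sheaf, which is algebraic, rather than on the obstruction sheaf.

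\subsection{Obstruction data} Let $L$ be a complex on a stack $Z$ with coherent cohomology in degrees $-1,0$. Put $\Omega=h^0(L)$ and let $\fN=h^1/h^0(L^\vee)$ be the associated abelian cone stack \cite{BF}. Locally $L=[\cC\to E^0]$ with $E^0$ free, and then $\fN=[C/E_0]$ with $C=\Spec\Sym\cC$. We regard a coherent sheaf $\Ob$ on $Z$ as the sheaf stack $S\mapsto\Gamma(S,\Ob|_S)$.

\begin{defi}\emph{(Obstruction datum)}
An \emph{obstruction datum} $(L,\Ob,j)$ on $Z$ consists of $L$, a coherent sheaf $\Ob$ and a $Z$-morphism $j\colon\fN\to\Ob$ which locally admits a model. A \emph{model} is a morphism $E=[E^{-1}\to E^0]\to L$ from a complex of vector bundles, bijective on $h^0$ and surjective on $h^{-1}$, with an isomorphism $\coker(d\colon E_0\to E_1)\cong\Ob$ such that $j$ is the composite $\fN\hookrightarrow[E_1/E_0]\to\Ob$.
\end{defi}

Obstruction data pull back along all morphisms $Z'\to Z$. If $L\to L'$ is bijective on $h^0$ and surjective on $h^{-1}$, then $\fN'\subset\fN$ is closed and $(L',\Ob,j|_{\fN'})$ is a datum, which we call a \emph{subdatum}.

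\begin{lem}\label{models}
\emph{(a)} Two models of a datum are locally isomorphic in the derived category, compatibly with the maps to $L$ and the identifications with $\Ob$.

\emph{(b)} If $(L_1\oplus L_2,\Ob_1\oplus\Ob_2,j_1\times j_2)$ is a datum, then so is each $(L_i,\Ob_i,j_i)$.
\end{lem}

\begin{proof}
We work near a closed point $u$ of an affine scheme on which models exist. Write $L=[\cC\to E^0]$ with differential vanishing at $u$, and choose a surjection $V\to\Ob$ from a free module that is bijective at $u$. A \emph{lift} is a linear map $a\colon C\to V$ inducing $j$. It defines a complex $E_a\to L$ with $E_a^\vee=[E_0\to V]$.

After removing an acyclic summand, the differential of any model vanishes at $u$. Its terms are then identified with $E_0$ and $V$ near $u$. So the model is isomorphic to $E_a$ for a lift $a$ which is a closed immersion.

Let $a'$ be any other lift. Then $a'-a$ lies in the kernel of $V\otimes\cC\to\Ob\otimes\cC$, which is the image of $E_0\otimes V^\vee$. Thus $a'=(1+dh)a$ for some $h\colon V\to E_0$. As $d$ vanishes at $u$, the map $1+dh$ is an automorphism of $V$ over $\Ob$ near $u$. Hence $E_{a'}$ is a model isomorphic to $E_a$, which proves (a). For (b), choose $\cC$, $E^0$ and $V$ as direct sums. The diagonal part of a lift is again a lift, so there is a model which is a direct sum.
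\end{proof}

\subsection{Charts} A \emph{chart} is a smooth morphism $U\to Z$ from an affine scheme, with a surjection $V\to\Ob|_U$ from a vector bundle. A morphism $(U',V')\to(U,V)$ is a smooth $Z$-morphism $U'\to U$ with a surjection $V'\to V|_{U'}$ over $\Ob$. Every chart is locally the term $E_1$ of a model, as one sees by adding an acyclic summand to $E_a$. The next lemma is the common roof argument of \cite[\S2]{KS1}.

\begin{lem}\label{glue}
Suppose given a quasicoherent sheaf $\hH_V$ on $U$ for every chart, and an isomorphism $\hH_V|_{U'}\to\hH_{V'}$ for every morphism of charts, compatible with composition. Then this system comes from a unique quasicoherent sheaf on $Z$. Homomorphisms of such systems descend as well.
\end{lem}

\begin{proof}
Fix $U$. A surjection $W\to V_1\times_{\Ob}V_2$ from a vector bundle gives an isomorphism $g_{12}\colon\hH_{V_1}\cong\hH_W\cong\hH_{V_2}$. It is independent of $W$, since two choices are dominated by a third. A surjection onto a triple fiber product shows that $g_{23}g_{12}=g_{13}$, so $g_{11}=1$. For a morphism $a\colon V_1\to V_2$, take $(p_1,p_2)\colon W\twoheadrightarrow V_1\times_{\Ob}V_1$. Computing $g_{21}$ with $(p_1,ap_2)$ and using $g_{11}=1$, we see that $g_{21}$ is the map induced by $a$. Now apply smooth descent.
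\end{proof}

\subsection{Gysin maps} A coherent sheaf $\bB$ on $\fN$ is \emph{coarse} if, for every smooth morphism $S\to\fN$ from an affine scheme, the automorphisms of this morphism over $Z$ act trivially on $\bB|_S$. Coarse sheaves are closed under subquotients and finite direct sums, and include the structure sheaves of closed substacks.

The automorphisms in question form the finite module $\Hom(\Omega|_S,\oO_S)$. On any coherent sheaf $\bB$, an element $v$ acts by $\exp\theta_v$, where the $\theta_v$ are commuting nilpotent endomorphisms depending $\oO_S$-linearly on $v$. The filtration $\bB^0=\bB$, $\bB^{k+1}=\sum_v\theta_v\bB^k$ is therefore finite and compatible with flat pullback. Hence \emph{every coherent sheaf on $\fN$ has a finite filtration with coarse quotients.}

For a chart $V$, let $C_V\subset V$ be the subfunctor of points whose image in $\Ob$ locally lifts to $\fN$. In a model with $E_1=V$ we have $\fN=[C_V/E_0]$. So $C_V$ is closed, smooth lifts $C_V\to\fN|_U$ of $C_V\to\Ob$ exist locally, and any two are locally isomorphic. If $\bB$ is coarse, the resulting isomorphisms between its pullbacks do not depend on choices. We obtain a coherent sheaf $\bB_V$ on the total space of $V$. It is exact in $\bB$ and compatible with pullback along morphisms of charts.

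Let $\sigma\colon\Ob\to\oO_Z$ be a cosection with zero locus $Z(\sigma)$, and let $\fN(\sigma)$ be the zero locus of the function $\sigma\circ j$ on $\fN$. For a coarse sheaf $\bB$ killed by $\sigma\circ j$, consider the $2$-periodic complex
\[
\kK_V(\bB)=\big(\wedge^\bullet V^\vee\otimes\bB_V,\ \ \tau\lrcorner+\sigma\wedge\big),
\]
where $\tau$ is the tautological section. Exterior products and contractions are homotopies showing that its homology is killed by the ideals of $\tau$ and $\sigma$. Thus the homology is coherent on $U(\sigma)$.

A morphism of charts induces an isomorphism on homology. Indeed, replacing $V$ by $V\oplus W$, with $W$ mapping to zero, tensors the complex with the Koszul resolution $\wedge^\bullet W^\vee\otimes\Sym W^\vee$ of $\oO_U$. By Lemma~\ref{glue}, the even and odd homology glue to coherent sheaves $\hH^\pm(\bB)$ on $Z(\sigma)$, and short exact sequences give six-term exact sequences. By d\'evissage, the following definition makes sense.

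\begin{defi}\emph{(Gysin map)}
The homomorphism $0^!_\sigma\colon K_0(\fN(\sigma))\to K_0(Z(\sigma))$ is defined on coarse sheaves by $0^!_\sigma[\bB]=[\hH^+(\bB)]-[\hH^-(\bB)]$. When $\sigma=0$ we write $0^!$.
\end{defi}

The Gysin map of a subdatum is the restriction of that of the datum, since the sheaves $\bB_V$ are the same.

\subsection{Specialization and virtual pullback} Let $t$ be a function on a stack $W$ with zero locus $W_0$. The map
\[
t^!\colon K_0(W)\lr K_0(W_0),\qquad[A]\mapsto[\coker(t|_A)]-[\ker(t|_A)]
\]
kills the image of $K_0(W_0)$, so it induces $\spe_t\colon K_0(W-W_0)\to K_0(W_0)$. Both maps commute with flat pullback and projective pushforward. For two functions $s,t$ we have
\begin{equation}\label{commute}
\spe_s\spe_t=\spe_t\spe_s\colon K_0(W_{st\ne0})\lr K_0(W_{s=t=0}),
\end{equation}
since both sides compute the Koszul homology of $(s,t)$ on a coherent extension.

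Let $f\colon X\to Y$ be a morphism of Deligne-Mumford type. The deformation space $D_f$ is flat over $\bA^1=\Spec\bC[t]$. It equals $Y\times\bC^*$ over $t\neq0$, and its fiber over $0$ is the intrinsic normal cone $\fC_f$ \cite{KKP,Man}, \cite[\S1.2]{Qu}. We put $\spe_f=\spe_t\circ\,\pr^*\colon K_0(Y)\to K_0(\fC_f)$.

\begin{defi}\emph{(Virtual pullback)}
An \emph{almost perfect obstruction theory} on $f$ is an obstruction datum with $L=\bL_f$. A cosection $\sigma$ is \emph{cone reducing} if $\sigma\circ j$ vanishes on the reduction of $\fC_f$. In this case we set
\[
f^!_\sigma=0^!_\sigma\circ\spe_f\colon K_0(Y)\lr K_0(X(\sigma)).
\]
If $f$ is equivariant for a group $G$, an \emph{equivariant} theory is a theory on $[X/G]\to[Y/G]$.
\end{defi}

By \cite[\S3.2]{KS1}, an almost perfect obstruction theory in the sense of \cite[Definition 2.10]{KS2} gives one in this sense. The same holds for the equivariant theories of \cite[Definition 5.1]{KS2}.

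The zero cosection is always cone reducing. When $Y$ is a point, and hence also when $Y=BG$, every cosection is cone reducing by the cone reduction theorem of Kiem-Li \cite{KL1}, which is a local statement. We then write $[\oO^\vir_{X,\loc}]=f^!_\sigma[\oO_Y]$. For $\sigma=0$, this is by construction the class $[\oO_X^\vir]$ of \cite{KS1}. For general $\sigma$, it is the class of \cite{KS2} by Proposition~\ref{compare}.

\section{Functorial Behavior of Gysin Maps}\label{s3}

In this section, we check that $0^!_\sigma$ has the usual properties of a Gysin map. A datum and a cosection on $Z$ are tacitly pulled back to any stack over $Z$.

\begin{prop}\label{biv}
The map $0^!_\sigma$ commutes with tensoring by vector bundles on $Z$, with pullback along flat $Z'\to Z$, with pushforward along projective $Z'\to Z$, and with $t^!$ and $\spe_t$ for any function $t$ on $Z$.
\end{prop}

\begin{proof}
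Tensoring by vector bundles and flat pullback preserve coarse sheaves and commute with $\kK_V$.

Let $p\colon Z'\to Z$ be projective and let $\bB$ be coarse on $\fN|_{Z'}$. The sheaves $R^ip_*\bB$ are coarse, because automorphisms act on them through their action on $\bB$. By flat base change, $(R^ip_*\bB)_V=R^ip_*(\bB_{p^*V})$. Take the \v Cech complex of $\kK_{p^*V}(\bB)$ for a finite affine cover. The stupid and canonical truncations in the \v Cech direction are finite filtrations. They give two spectral sequences with the same abutment, starting from $R^ip_*\hH^\pm(\bB)$ and from $\hH^\pm(R^ip_*\bB)$. Both are natural in the chart, so they descend to $Z(\sigma)$ by Lemma~\ref{glue}. Taking alternating sums gives $p_*0^!_\sigma=0^!_\sigma p_*$.

We record an observation. Let $\bB$ be coarse and supported over a closed substack $Z_0\subset Z$. Filtering $\bB$ by pushforwards of coarse sheaves on $\fN|_{Z_0}$, we find that
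\begin{equation}\label{support}
[\hH^+(\bB)]-[\hH^-(\bB)]=0^!_\sigma[\bB]\quad\text{in }K_0(Z_0(\sigma)),
\end{equation}
where the Gysin map on the right is the one over $Z_0$.

Now let $Z_0=\{t=0\}$ and let $\bB$ be any coarse sheaf killed by $\sigma\circ j$. The homology of the cone of $t$ on $\kK_V(\bB)$ descends to sheaves supported on $Z_0(\sigma)$. The exact sequence of the cone shows that their alternating sum is $t^!0^!_\sigma[\bB]$. Up to quasi-isomorphism, the cone is also an extension of $\kK_V(\coker t)$ by $\kK_V(\ker t)[1]$. By \eqref{support}, the sum is therefore $0^!_\sigma t^![\bB]$. The claim for $\spe_t$ follows.
\end{proof}

\begin{prop}\label{product}
Consider a direct sum of two data, so that $\fN=\fN_1\times_Z\fN_2$, and a cosection $\sigma$ which vanishes on $\Ob_2$. Then
\[
0^!_\sigma=0^!_2\circ0^!_{1,\sigma},
\]
where $0^!_{1,\sigma}$ is the Gysin map of the first datum over $\fN_2$, and $0^!_2$ is that of the second datum over $Z(\sigma)$.
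\end{prop}

\begin{proof}
Let $\bB$ be coarse over $Z$. It is then coarse over $\fN_2$ as well. The pullback of $\hH_1^\pm(\bB)$ along $C_{V_2}\to\fN_2$ is the homology of $\wedge^\bullet V_1^\vee\otimes\bB_{V_1\oplus V_2}$. Automorphisms act on it through $\bB$, so $\hH_1^\pm(\bB)$ is coarse on $\fN_2$. Filter $\kK_{V_1\oplus V_2}(\bB)$ by the degree in $\wedge^\bullet V_2^\vee$. This gives a finite spectral sequence from $\hH_2^\pm(\hH_1^\pm(\bB))$ to $\hH^\pm(\bB)$. It is natural in $V_1$ and $V_2$, so it descends to $Z$. We conclude by \eqref{support}.
\end{proof}

\begin{lem}\label{closed}
Let $f\colon X\to Y$ have an almost perfect obstruction theory with a cone reducing cosection. Let $i\colon Y'\to Y$ be a closed immersion, and let $f'\colon X'\to Y'$ and $i'\colon X'\to X$ be the base changes. Then $f'$ inherits such a theory and cosection, and $f^!_\sigma i_*=i'_*f'^!_\sigma$.
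\end{lem}

\begin{proof}
The map $\bL_f|_{X'}\to\bL_{f'}$ defines a subdatum. The morphism $D_{f'}\to D_f$ is a closed immersion \cite[\S1.2]{Qu}, so $\spe_fi_*$ is the pushforward of $\spe_{f'}$. Apply Proposition~\ref{biv}.
\end{proof}

\section{Specialization to the Fixed Locus}\label{s4}

In this section, we prove \eqref{intro3} for Artin stacks. No localization is used.

\subsection{The linear virtual pullback} Let $(L,\Ob,j)$ be a datum on $Z$ and let
\[
\pi\colon N=\Spec\Sym\Omega\lr Z.
\]
This is the automorphism group of the zero section of $\fN$. In a model, it is the zero locus of $d\colon E_0\to E_1$.

Let $\qQ$ be the fiber product of the zero section $Z\to\fN$ with the scalar multiplication $\fN\times\bA^1\to\fN$. It parametrizes triples $(c,s,0\cong sc)$, so that
\[
\qQ_{s\ne0}=Z\times\bC^*,\qquad\qQ_{s=0}=N\times_Z\fN.
\]

\begin{defi}\label{pi}\emph{(Linear virtual pullback)}
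We define $\pi^!$ as the composite
\[
K_0(Z)\xrightarrow{\pr^*}K_0(Z\times\bC^*)\xrightarrow{\spe_s}K_0(N\times_Z\fN)\xrightarrow{0^!}K_0(N).
\]
\end{defi}

By Proposition~\ref{biv}, $\pi^!$ commutes with projective pushforward, flat pullback and tensoring by vector bundles. In a model, $\qQ$ is the quotient by $E_0$ of $\{(n,c,s)\in E_0\times C\times\bA^1: dn=sc\}$. The closure of the locus $s\ne0$ is the graph construction for the normal cone $C_{N/E_0}\subset N\times E_1$. Hence $\pi^![\oO_Z]$ is the alternating sum of the sheaves glued from the Koszul homology of the cones $C_{N/E_0}$.

\subsection{Fixed substacks} Let $H$ be a diagonalizable group. An \emph{$H$-grading} on a stack $Z$ is a homomorphism from $H\times Z$ to the inertia stack. The basic example is $Z=F\times BH$. On a graded stack, every bounded complex with coherent cohomology is the direct sum of its weight components, and there are no morphisms between different weights. The superscripts $\fix$ and $\mv$ denote the parts of zero and nonzero weight.

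\begin{defi}\emph{(Fixed substack)}
Let $f\colon X\to Y$ be of Deligne-Mumford type, with $Y$ an $H$-graded stack. A \emph{fixed substack} is a closed substack $\iota\colon F\to X$ with an $H$-grading, such that $g=f\iota$ respects the gradings and the conormal sheaf $\iI/\iI^2$ of $\iota$ is moving.
\end{defi}

Suppose that $f$ has an almost perfect obstruction theory with a cone reducing cosection $\sigma$, and let $(L,\Ob,j)$ be its pullback to $F$. The map $j$ is linear and commutes with inertia, so it preserves weights. By Lemma~\ref{models}(b), the datum is the direct sum of a fixed and a moving datum, with $\fN=\fN^\fix\times_F\fN^\mv$. The cosection vanishes on $\Ob^\mv$.

For a smooth chart $Y_0\to Y$, the grading of $F$ trivializes the action of $H$ on $F\times_YY_0$. Hence $\bL_g$ has weight zero. Consider the exact sequence
\[
h^{-1}(L)\lr h^{-1}(\bL_g)\lr\iI/\iI^2\lr h^0(L)\lr h^0(\bL_g)\lr0.
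\]
Its fixed part shows that $L^\fix\to\bL_g$ defines a subdatum. This is the \emph{induced theory} on $g$, and it agrees with the one in \cite[Proposition 5.2]{KS2}. The moving part gives $\iI/\iI^2\cong\Omega^\mv$. So the space $\pi\colon N\to F$ attached to the moving datum is the normal sheaf of $\iota$.

Since $L^\mv\to\bL_g$ is zero, the natural map of intrinsic normal cones has the form
\begin{equation}\label{kappa}
\kappa=(u,0)\colon\fC_g\lr\fC_f|_F\subset\fN^\fix\times_F\fN^\mv,
\end{equation}
with $u$ a closed immersion. In particular, $\sigma$ is cone reducing for $g$, and its zero locus is $F(\sigma)=F\cap X(\sigma)$. Put $N(\sigma)=N\times_FF(\sigma)$. Specialization to the normal cone gives a map
\[
\spe_\iota\colon K_0(X(\sigma))\lr K_0(N(\sigma)),\qquad[A]\mapsto\Big[\bigoplus\nolimits_n\iI^nA/\iI^{n+1}A\Big].
\]

\subsection{The specialization formula}

\begin{thm}\label{linear}
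With the notation above,
\[
\spe_\iota\circ f^!_\sigma=\pi^!\circ g^!_\sigma\colon K_0(Y)\lr K_0(N(\sigma)).
\]
\end{thm}

\begin{proof}
\emph{Step 1: a family over $\bA^2$.} Recall that $D_f$ has smooth charts
\[
D_{U/M}=\Spec\oO_M[t,J/t].
\]
Here $U\to X$ and $M\to Y$ are smooth, and $U\subset M$ is closed with ideal $J$. Let $\tilde D$ be the base change of $D_f$ along $\bA^2\to\bA^1$, $(s,t)\mapsto st$. Its charts are $\Spec\oO_M[s,t,J/st]$. The inclusions $\oO_M[t,J/t]\subset\oO_M[s,t,J/st]$ are natural in $(U,M)$. So they define a morphism of the presenting groupoids, and hence a morphism
\[
m\colon\tilde D\lr D_f
\]
over $Y$ and over $(s,t)\mapsto t$. From $J/t=s\cdot J/st$ we read off the following.
\begin{itemize}
\item Over $s\ne0$, the map $(m,s)$ identifies $\tilde D$ with $D_f\times\bC^*$.
\item Over $t=0$, $m$ is the scalar multiplication $\fC_f\times\bA^1\to\fC_f$.
\item Over $s=0$, $m$ is the projection $\fC_f\times\bA^1\to X\times\bA^1$ followed by the canonical map $X\times\bA^1\to D_f$.
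\end{itemize}
Using the natural map $D_g\to D_f$, set
\[
\wW=D_g\times_{D_f}\tilde D\lr\bA^2.
\]
Then $\wW_{st\ne0}=Y\times(\bC^*)^2$. By \eqref{kappa}, the fiber of $\kappa$ over the zero section is the automorphism group $N$ of the zero section of $\fN^\mv$. Therefore
\[
\wW_{s=t=0}=N\times_F\fC_f|_F\ \subset\ N\times_F\fN^\fix\times_F\fN^\mv.
\]
The function $\sigma\circ j$ is nilpotent on this stack. So the Gysin map over $N$ defines $0^!_\sigma\colon K_0(\wW_{s=t=0})\to K_0(N(\sigma))$. Let $\xi\in K_0(Y)$, and let $\tilde\xi$ be its pullback to $\wW_{st\ne0}$. We compute $0^!_\sigma$ of both sides of \eqref{commute} applied to $\tilde\xi$.

\smallskip
\emph{Step 2: first $s$, then $t$.} We have $\wW_{t\ne0}=\tilde D_{t\ne0}=D_f\times\bC^*$, where $s$ is a unit times the parameter of $D_f$. Thus $\spe_s\tilde\xi$ is the pullback of $\spe_f\xi$ to $\fC_f\times\bC^*$. Moreover
\[
\wW_{s=0}=P\times_X\fC_f,\qquad\text{where }P=D_g\times_{D_f}(X\times\bA^1),
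\]
and $P_{t\ne0}=X\times\bC^*$, $P_{t=0}=N$. Proposition~\ref{biv}, applied over $P$, gives
\[
0^!_\sigma\spe_t\spe_s\tilde\xi=\spe_t(\pr^*f^!_\sigma\xi),
\]
where the last specialization takes place on $P(\sigma)$.

To identify it, let $I\supset J$ be the ideal of $F_U=F\times_XU$ in $M$. The map $D_{F_U/M}\to D_g\times_{D_f}D_{U/M}$ is an isomorphism. Indeed, both sides are flat over $\bA^1$, equal $M\times\bC^*$ over $t\neq0$, and equal $C_{F_U/M}$ over $t=0$. Hence
\[
P|_U=\Spec\big(\oO_M[t,I/t]/(J/t)\big).
\]
It follows that the closure of $P_{t\ne0}$ in $P$ is $\Spec\oO_X[t,\iI/t]$, with special fiber the normal cone $C_{F/X}\subset N$. The extended Rees module of a sheaf $A$ on $X(\sigma)$ is an extension of $\pr^*A$ without $t$-torsion. Therefore
\begin{equation}\label{side1}
0^!_\sigma\spe_t\spe_s\tilde\xi=\spe_\iota f^!_\sigma\xi.
\end{equation}

\smallskip
\emph{Step 3: first $t$, then $s$.} We have $\wW_{s\ne0}=D_g\times\bC^*$, so $\spe_t\tilde\xi$ is the pullback of $\spe_g\xi$ to $\fC_g\times\bC^*$. The stack $\wW_{t=0}$ parametrizes
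\[
a\in\fC_g,\qquad c=(c',c'')\in\fC_f|_F,\qquad s\in\bA^1,\qquad u(a)\cong sc',\qquad0\cong sc''.
\]
Since $u$ is a closed immersion, giving $a$ and the first isomorphism amounts to a closed condition on $(c',s)$. So $\wW_{t=0}$ is a closed substack of $\fN^\fix\times_F\qQ$, where $\qQ$ is the stack attached to the moving datum. The function $\sigma j(c')=\sigma j(c)$ is nilpotent on it, because $c\in\fC_f$.

Over $s\ne0$, this embedding is
\[
\fC_g\times\bC^*\lr\fN^\fix\times\bC^*,\qquad(a,s)\mapsto(s^{-1}u(a),s).
\]
For a sheaf $A$ on $Y$, the class $\spe_g[A]$ is represented by a sheaf that is equivariant for scaling, given in charts by $\bigoplus I^nA|_M/I^{n+1}A|_M$. So the factor $s^{-1}$ has no effect on our class. By Proposition~\ref{biv} for the fixed datum over $\qQ$,
\[
0^!_{\fix,\sigma}\spe_s\spe_t\tilde\xi=\spe_s(\pr^*g^!_\sigma\xi)\ \in\ K_0(N(\sigma)\times_F\fN^\mv).
\]
Apply the Gysin map of the moving datum. Proposition~\ref{product} over $N$ and Definition~\ref{pi} over $F(\sigma)$ give
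\begin{equation}\label{side2}
0^!_\sigma\spe_s\spe_t\tilde\xi=\pi^!g^!_\sigma\xi.
\end{equation}
The theorem follows from \eqref{commute}, \eqref{side1} and \eqref{side2}.
\end{proof}

\section{The Euler Class of the Virtual Normal Bundle}\label{s5}

In this section, $G$ is a linear algebraic group and $H\subset G$ is a central diagonalizable subgroup. The main case is a torus $G=H=T$.

\subsection{Concentration} Fix a faithful representation of $G$ with $H$-weight spaces $V_i$, so that $H$ is central in $\hat G=\prod GL(V_i)\supset G$. Let $\hat T\subset\hat B$ be a maximal torus and a Borel subgroup of $\hat G$. For a character $\mu$ of $\hat T$, put
\[
a_\mu=\prod\nolimits_w(1-w\mu)\in R(\hat G),
\]
where $w$ runs over the Weyl group. Let $\Sigma\subset R(G)$ be the multiplicative set generated by the restrictions of the $a_\mu$ with $\mu|_H\ne1$. The subscript $\Sigma$ denotes localization. If $G=H$, the elements of $\Sigma$ are products of factors $1-\mu$ with $\mu\ne1$.

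The following lemma is a form of Thomason's concentration theorem \cite{Tho}; compare \cite{EG,AKLPR2}. We include the proof in order to have it for stacks with integer coefficients.

\begin{lem}\label{conc}
Let $Z$ be a stack over $BG$ and $Z_0$ a closed substack. Suppose that for every geometric point $z$ of $Z-Z_0$, the image of $\Aut(z)\to G$ does not contain $H$. Then $K_0(Z_0)_\Sigma\to K_0(Z)_\Sigma$ is bijective.
\end{lem}

\begin{proof}
By the localization sequence, it suffices to show that $K_*(Z-Z_0)_\Sigma=0$. Pullback to the flag bundle $W=(Z-Z_0)\times_{B\hat G}B\hat B$ is split injective, so we may work on $W$. There each $\mu$ defines a line bundle $L_\mu$, and $a_\mu$ acts as a multiple of $1-L_\mu$. By d\'evissage, the localization sequence and Noetherian induction, it is enough to show the following: every integral closed substack of $W$ has a dense open on which some $L_\mu$ with $\mu|_H\ne1$ is trivial.

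Let $\Gamma\subset\hat B$ be the image of the geometric generic stabilizer. It does not contain $H$. If $h\in H$ lies in the image of $\Gamma\to\hat T$, then $\Gamma$ contains $hv$ with $v$ unipotent, and so $h\in\Gamma$ by Jordan decomposition. Hence the image of $\Gamma$ in $\hat T$ does not contain $H$, and some $\mu$ is trivial on $\Gamma$ but not on $H$. A dense open of our substack is a gerbe over an integral scheme. The bundle $L_\mu$ descends to the generic point of this scheme, so it is generically trivial.
\end{proof}

By a \emph{fixed stack} we mean a stack $Z$ of Deligne-Mumford type over $BG$, with an $H'$-grading lifting a homomorphism $H'\to H\subset G$, where either
\begin{enumerate}
\item[(i)] $H'\to H$ is an isogeny of tori, or
\item[(ii)] $H'=H$ and $Z\to BG$ is representable.
\end{enumerate}
In both cases the lift is unique, so morphisms over $BG$ respect gradings. Locally closed substacks and blowups of fixed stacks are fixed stacks.

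Let $\Omega$ be a moving coherent sheaf on a fixed stack $Z$, and let $N=\Spec\Sym\Omega$. Suppose that the stabilizer of a point $n$ of $N$ has image containing $H$. Then it contains the image of $H'$; in case (i) this follows by comparing identity components of the preimages of $H$. So $n=0$. By Lemma~\ref{conc},
\begin{equation}\label{zero}
0_*\colon K_0(Z)_\Sigma\lr K_0(N)_\Sigma\quad\text{is bijective.}
\end{equation}
For a moving vector bundle $p\colon W\to Z$, the Koszul resolution gives $0_*=e(W)p^*=p^*e(W)$. Thus $e(W)$ is invertible on $K_0(Z)_\Sigma$, and
\begin{equation}\label{bundle}
e(W)^{-1}=0_*^{-1}p^*.
\end{equation}

\subsection{The inverse Euler class} Let $(L,\Ob,j)$ be a datum on a fixed stack $Z$, with $\Omega$ and $\Ob$ moving. Guided by \eqref{bundle}, we set
\[
\epsilon=0_*^{-1}\circ\pi^!\colon K_0(Z)_\Sigma\lr K_0(Z)_\Sigma.
\]
This operator is defined on every fixed stack over $Z$. It commutes with projective pushforward, flat pullback and tensoring by vector bundles.

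We first compute it when $\Ob$ has projective dimension at most one. In this case, $R=\ker(V\to\Ob)$ is a vector bundle for every chart $V$. The zero locus of $R\to V$ in the total space of $R$ is the restriction of
\[
\bar N=\Spec\Sym\mathcal{E}xt^1(\Ob,\oO_Z).
\]
The homology sheaves of the Koszul complexes $\wedge^\bullet V^\vee\otimes\Sym R^\vee$ are unchanged by morphisms of charts. By Lemma~\ref{glue}, they glue to coherent sheaves $\sS_i$ on $\bar N$. Put
\[
\lambda(\Ob)=0_*^{-1}\sum(-1)^i[\sS_i]\ \in\ K_0(Z)_\Sigma.
\]
This class depends only on $\Ob$. If there is a global resolution $0\to R\to V\to\Ob\to0$ by moving vector bundles, then pushing forward to $R$ and using \eqref{bundle} gives
\begin{equation}\label{lambda}
\lambda(\Ob)=e(V)\,e(R)^{-1}[\oO_Z].
\end{equation}

\begin{lem}\label{pdone}
If $\Ob$ has projective dimension at most one, then $\Omega^\vee$ is a vector bundle and $\epsilon[\oO_Z]=e(\Omega^\vee)^{-1}\lambda(\Ob)$.
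\end{lem}

\begin{proof}
A model with $E_1=V$ gives an exact sequence $0\to\Omega^\vee\to E_0\to R\to0$. So $\Omega^\vee$ is a vector bundle, and dualizing gives
\[
0\lr\mathcal{E}xt^1(\Ob,\oO_Z)\lr\Omega\lr\Omega^{\vee\vee}\lr0.
\]
By Lemma~\ref{models}(a), this sequence is independent of the model, so it is defined on $Z$. It makes $q\colon N\to\bar N$ a torsor under $\Omega^\vee$, with $q^{-1}(0)=\Omega^\vee$.

The map $E_0\to R$ is flat and $N$ is the preimage of $\bar N$. Hence $C_{N/E_0}\subset N\times V$ is the preimage of $C_{\bar N/R}\subset\bar N\times V$. So $\pi^![\oO_Z]$ is $q^*$ of the alternating sum of the glued Koszul homology of the cones $C_{\bar N/R}$.

Filter $\wedge^\bullet V^\vee\otimes\Sym R^\vee$ by the powers of the ideal of $\bar N$, giving $V^\vee$ filtration degree one. The associated graded complex is the Koszul complex of $C_{\bar N/R}$. The filtration is finite in each polynomial degree, so the spectral sequence converges to the $\sS_i$. Its first page is coherent on $\bar N$, so it has finitely many nonzero terms. It is natural in the chart, hence global. Therefore $\pi^![\oO_Z]=q^*0_*\lambda(\Ob)$. By flat base change and \eqref{bundle} for $\Omega^\vee$, this equals $0_*e(\Omega^\vee)^{-1}\lambda(\Ob)$.
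\end{proof}

The general case reduces to this one by blowing up.

\begin{lem}\label{generate}
$K_0(Z)$ is generated by classes $p_*[W]$, where $p\colon Z'\to Z$ is an iterated blowup of an integral closed substack, $Z'$ is smooth, $W$ is a vector bundle on $Z'$, and $p^*\Ob$ has projective dimension at most one.
\end{lem}

\begin{proof}
By d\'evissage and Noetherian induction, it suffices to treat a sheaf $A$ on an integral stack $Z$, modulo classes with smaller support. Blow up the first nonzero Fitting ideals of $A$ and $\Ob$, and then resolve singularities \cite{Tem}. A sheaf whose first nonzero Fitting ideal is invertible has projective dimension at most one and is locally free modulo torsion \cite[Lemma 1]{Lip}. For $W=p^*A/\text{torsion}$, the class $[A]-p_*[W]$ vanishes on a dense open substack.
\end{proof}

\begin{thm}\label{euler}
The operator $\epsilon$ is invertible. Its inverse, which we denote by $e(N^\vir)$, has the following properties.
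\begin{enumerate}
\item[(a)] It depends only on the isomorphism classes of the sheaves $\Omega$ and $\Ob$.
\item[(b)] If $d\colon N_0\to N_1$ is a map of moving vector bundles with $\coker d\cong\Ob$ and $\coker d^\vee\cong\Omega$, then $e(N^\vir)=e(N_0)/e(N_1)$.
\item[(c)] If $Z$ is smooth and has the resolution property, then $e(N^\vir)=e(\Omega^\vee)/e(\Ob)$, where the Euler class of a moving sheaf is computed from a finite resolution by moving vector bundles.
\end{enumerate}
\end{thm}

\begin{proof}
We first prove the corresponding statements for $\epsilon$. On the generators of Lemma~\ref{generate}, Lemma~\ref{pdone} gives
\begin{equation}\label{formula}
\epsilon\,p_*[W]=p_*\Big(W\otimes e\big((p^*\Omega)^\vee\big)^{-1}\lambda(p^*\Ob)\Big).
\end{equation}
This proves (a). In case (b), the image $R$ of $p^*d$ is a vector bundle and the kernel of $p^*d$ is $(p^*\Omega)^\vee$. So (b) follows from \eqref{lambda} and \eqref{formula}.

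In case (c), $Z'$ is also smooth and has the resolution property. By \eqref{lambda} and \eqref{formula}, it suffices to show that
\[
[(p^*\Omega)^\vee]-[p^*\Ob]=Lp^*\big([\Omega^\vee]-[\Ob]\big)\in K_0(Z').
\]
A model gives a finite spectral sequence $L_ip^*h^k(E^\vee)\Rightarrow h^{k-i}(p^*E^\vee)$. Its initial terms are $L_ip^*(\Omega^\vee)$ and $L_ip^*\Ob$, and it abuts to $(p^*\Omega)^\vee$ and $p^*\Ob$. Isomorphisms of models induce the identity on all these sheaves. By Lemma~\ref{models}(a), the spectral sequence is therefore global, and (c) follows.

It remains to prove invertibility. We may assume that $Z$ is reduced. An automorphism of a model $E$ is the identity on $\Omega$ and $\Ob$, hence on the cohomology of each fiber of $E$. So it acts trivially on $\det E$, and the local determinants glue to a line bundle $\det E$ on $Z$ (compare the canonical bundle in \cite{Joy}).

The complexes $E^\vee[1]$, with their maps to $h^0(E^\vee[1])=\Ob$, are the models of a dual datum $(\Ob,\Omega,j')$; the local maps $j'$ glue by Lemma~\ref{models}(a). Let $\epsilon'$ be its operator, and put
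\[
\nu=(-1)^{\rk E}\det E\otimes\epsilon\epsilon'-1.
\]
Let $A$ be a sheaf on an integral closed substack. Restrict to a dense open of this substack on which $A$, $\Omega$ and $\Ob$ are vector bundles. There $\det E=\det\Omega\otimes\det\Ob$. Lemma~\ref{pdone} and the identity $e(W)=(-1)^{\rk W}\det W^\vee\otimes e(W^\vee)$ give
\[
\epsilon\epsilon'[A]=\frac{e(\Ob)}{e(\Omega^\vee)}\,\frac{e(\Omega)}{e(\Ob^\vee)}\,[A]=(-1)^{\rk E}(\det E)^{-1}\otimes[A].
\]
Thus $\nu$ lowers the dimension of supports and is nilpotent. So $\epsilon\epsilon'$ is invertible. The same argument applies to $\epsilon'\epsilon$.
\end{proof}

\section{Virtual Localization}\label{s6}

We now combine the results of \S\ref{s4} and \S\ref{s5}, keeping the notation $H\subset G$ and $\Sigma$.

\subsection{The fixed locus} Let $G$ act on a Deligne-Mumford stack $X$, and suppose that $H$ is a torus or that $X$ is an algebraic space.

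If $X$ is an algebraic space, $X^H$ is the usual closed fixed subspace and we set $H'=H$. If $H$ is a torus, there are an isogeny $H'\to H$ and an $H'$-equivariant \'etale atlas $U\to X$ \cite[\S4.1]{AHR}. We let $X^H$ be the closed substack with preimage $U^{H'}$. It is the locus over which $H'\to G$ lifts to the inertia of $[X/G]$, so it is $G$-invariant (see also \cite[Appendix A]{AKLPR1}). This is the fixed locus of \cite{KS2}, where an equivariant atlas is part of the data.

In both cases $[X^H/G]$ is a fixed stack. Its conormal sheaf is moving, since a weight zero quotient would define a larger fixed closed substack. Lemma~\ref{conc} applies to $[X^H/G]\subset[X/G]$, so
\begin{equation}\label{iota}
\iota_*\colon K_0^G(X^H)_\Sigma\lr K_0^G(X)_\Sigma\quad\text{is bijective.}
\end{equation}

\subsection{The localization formula}

\begin{thm}\label{main}\emph{(Virtual localization formula)}
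Let $f\colon X\to Y$ be a $G$-equivariant morphism of Deligne-Mumford stacks, with an equivariant almost perfect obstruction theory and an invariant cone reducing cosection $\sigma$. Suppose that $H$ is a torus, or that $X$ and $Y$ are algebraic spaces. Let $F=X^H$. Give $f^H\colon F\to Y^H$ the theory induced by the fixed part, and let $e(N^\vir)$ be the Euler class of the moving part. Then for all $\xi\in K_0^G(Y^H)_\Sigma$,
\[
f^!_\sigma(\iota_*\xi)=\iota_*\frac{(f^H)^!_\sigma\,\xi}{e(N^\vir)}\ \in\ K_0^G(X(\sigma))_\Sigma.
\]
In particular, for every equivariant almost perfect obstruction theory on $X$ and every invariant cosection,
\[
[\oO_X^\vir]=\iota_*\frac{[\oO_F^\vir]}{e(N^\vir)},\qquad[\oO_{X,\loc}^\vir]=\iota_*\frac{[\oO_{F,\loc}^\vir]}{e(N^\vir)}
\]
in $K_0^G(X)_\Sigma$ and $K_0^G(X(\sigma))_\Sigma$ respectively.
\end{thm}

\begin{proof}
By Lemma~\ref{closed}, we may replace $Y$ by $Y^H$ and $X$ by $X\times_YY^H$. This changes neither $F$ nor the sheaves $\Omega_f|_F$ and $\Ob|_F$. Choose one $H'$ that works for both $X$ and $Y$. Then $[F/G]$ is a fixed substack for $[X/G]\to[Y/G]$.

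By \eqref{iota} for $X(\sigma)$, there is a class $\zeta\in K_0^G(F(\sigma))_\Sigma$ with $f^!_\sigma\xi=\iota_*\zeta$. A sheaf on $F(\sigma)$ is killed by $\iI$, so $\spe_\iota\iota_*=0_*$. All the maps involved are $R(G)$-linear, and Theorem~\ref{linear} gives
\[
0_*\zeta=\spe_\iota f^!_\sigma\xi=\pi^!(f^H)^!_\sigma\xi.
\]
By \eqref{zero}, $\zeta=\epsilon\,(f^H)^!_\sigma\xi$. The last statement is the case where $Y$ is a point.
\end{proof}

By \eqref{iota} for $Y$, the theorem determines $f^!_\sigma$ on all of $K_0^G(Y)_\Sigma$. Taking $G=H=T$ gives \eqref{intro2}.

\begin{rmk}
By Theorem~\ref{euler}(b), we recover \cite[Theorems 5.13 and 6.1]{KS2}. Here \cite[Assumption 5.3]{KS2} must be read as also identifying $\coker(N_1^\vee\to N_0^\vee)$ with the conormal sheaf of $F$. This is used there to embed the normal cone in $N_0$. Without it, for smooth unobstructed $X$, any bundle with the correct weights would qualify as $N_0$.
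\end{rmk}

\subsection{A theory with no global virtual normal bundle}

\begin{prop}\label{example}
There is a projective fourfold with a $\bC^*$-equivariant almost perfect obstruction theory, in the sense of \cite[Definition 5.1]{KS2}, and a fixed component $F_0\cong\bP^3$ with the following property. No perfect complex on $F_0$ is locally isomorphic to the local virtual normal bundles and has $h^1\cong\Ob|_{F_0}^\mv$. In particular, \cite[Assumption 5.3]{KS2} fails.
\end{prop}

\begin{proof}
Let $\ell=\{x_1=x_2=0\}\subset\bP^3$. Let $X$ be the hypersurface $x_1u_2=x_2u_1$ in the projective completion of the bundle $\oO(1)^{\oplus2}$ on $\bP^3$, where $u_1,u_2$ are the fiber coordinates. Let $\bC^*$ scale the fibers by the standard character $\bt$. The zero section $F_0$ is a fixed component, and $X$ is singular exactly along $\ell\subset F_0$. The tautological perfect obstruction theory $\bL_X$ has obstruction sheaf $\oO_\ell(2)\bt$. A nonzero element of $H^1(\ell,\oO(-2))$ gives an equivariant extension on $X$,
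\[
0\lr\oO_\ell(2)\bt\lr\Ob\lr\oO_X(4)\bt\lr0.
\]

This extension splits over each standard affine open of $\bP^3$. There $\Ob$ is the obstruction sheaf of $\bL_X\oplus\oO(-4)\bt^{-1}[1]$. On overlaps, the difference of two splittings lifts to a map $\oO(4)\to\oO(2)$, which gives the required automorphism over $\bL_X$. We thus have an equivariant almost perfect obstruction theory. On $F_0$, the sheaf $\Ob$ is moving and the extension is still not split. The duals of the local virtual normal bundles are locally isomorphic to $I_\ell\oplus\oO[1]$.

Suppose that $E$ is a complex on $F_0$, locally isomorphic to $I_\ell\oplus\oO[1]$, with $h^1(E^\vee)\cong\Ob|_{F_0}$. Then $h^0(E)=I_\ell(a)$ and $h^{-1}(E)=\oO(-b)$ for some integers $a,b$. Dualizing the truncation triangle gives
\[
0\lr\oO_\ell(2-a)\lr h^1(E^\vee)\lr\oO(b)\lr0.
\]
Comparing torsion subsheaves and their quotients, we find $a=0$ and $b=4$. But $\mathrm{Ext}^2(I_\ell,\oO(-4))=H^1(\bP^3,I_\ell)^\vee=0$, so the triangle splits. The torsion subsheaf of $\Ob|_{F_0}$ is then a direct summand, a contradiction.
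\end{proof}

Theorem~\ref{main} applies to this example. Along $F_0$, Theorem~\ref{euler}(c) gives
\[
e(N^\vir)=\frac{e(\oO(1)\bt)^2}{e(\oO(2)\bt)\,e(\oO(4)\bt)}.
\]

\section{Applications}\label{s7}

We give three consequences of Theorem~\ref{main}. Throughout, $X$ carries an arbitrary equivariant almost perfect obstruction theory.

\subsection{Lefschetz formula} The following is a virtual version of the formulas of \cite{Tho,EG}. For perfect obstruction theories with global resolutions, see \cite{RS}.

\begin{cor}
Let a linear algebraic group act on an algebraic space $X$, and let $h$ be a semisimple element with centralizer $G$. Then
\[
[\oO_X^\vir]=\iota_*\frac{[\oO_{X^h}^\vir]}{e(N^\vir)}
\]
in the localization of $K_0^G(X)$ at the prime ideal of virtual characters vanishing at $h$. If $X$ is proper and $W$ is an equivariant vector bundle, the trace of $h$ on $\chi(X,W\otimes[\oO_X^\vir])$ is the value at $h$ of $\chi\big(X^h,W\otimes[\oO^\vir_{X^h}]/e(N^\vir)\big)$.
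\end{cor}

\begin{proof}
Let $H$ be the closure of the subgroup generated by $h$. If $\mu|_H\ne1$, then $a_\mu(h)$ is a power of $1-\mu(h)\ne0$. So no element of $\Sigma$ vanishes at $h$.
\end{proof}

\subsection{Wall crossing} We next give the master space relation underlying \cite[\S7.1]{KS2}, with no resolution hypothesis. Let $T=\bC^*$ act trivially on a scheme $B$. For $\phi\in K_0^T(B)_\Sigma$, let $\Res\phi\in K_0(B)$ be the constant term of its expansion at $\bt=0$ minus the constant term of its expansion at $\bt=\infty$.

\begin{cor}
Let $p\colon X\to B$ be a proper $T$-invariant morphism from a Deligne-Mumford stack with $X^T=M_+\sqcup M_-\sqcup F_0$. Suppose that $T$ acts trivially on $M_\pm$, that $\Ob|_{M_\pm}^\mv=0$, and that the normal sheaf of $M_\pm$ is a line bundle of weight $\pm1$. Then
\[
p_*[\oO_{M_+}^\vir]-p_*[\oO_{M_-}^\vir]=\Res\,p_*\frac{[\oO_{F_0}^\vir]}{e(N^\vir)}\ \in\ K_0(B).
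\]
\end{cor}

\begin{proof}
Push the localization formula forward to $B$ and apply $\Res$. The left side is a Laurent polynomial, so it has residue zero. By Theorem~\ref{euler}(b), the inverse Euler class along $M_\pm$ is $(1-L_\pm\bt^{\mp1})^{-1}$ for a line bundle $L_\pm$, and this has residue $\mp1$.
\end{proof}

\subsection{Non-abelian localization} Let $G$ be connected reductive, and let $P$ be a smooth projective $G$-variety with an ample linearization. The unstable Kirwan-Ness strata are indexed by cocharacters $\gamma_i$, with centralizers $G_i$, and open subsets $Z_i\subset P^{\gamma_i}$. The $i$-th stratum is swept out under $G$ by the points flowing to $Z_i$ under $\gamma_i(z)$ as $z\to0$.

Form $\Sigma$ for $\gamma_i(\bC^*)\subset G_i$. The highest weight component of each element of $\Sigma$ is a unit. So every class in $K_0^{G_i}(Z_i)_\Sigma$ expands as a series whose weights are bounded above. Let $\chi_i$ be the Euler characteristic on $[Z_i/G_i]$ of the weight zero term. The formula of Teleman-Woodward \cite[(1.12)]{TW}, see also \cite{HL}, states that for $\alpha\in K_0^G(P)$,
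\begin{equation}\label{TW}
\chi([P/G],\alpha)-\chi([P^{ss}/G],\alpha)=\sum_i\chi_i\Big(e(\mathfrak g/\mathfrak g_i)\,\frac{\alpha|_{Z_i}}{e(N_{Z_i/P})}\Big).
\end{equation}
Its virtual version in \cite{HL} requires a derived structure. For quotient stacks of the following kind, an almost perfect obstruction theory suffices.

\begin{cor}
Let $p\colon X\to P$ be an equivariant morphism from a proper Deligne-Mumford stack, and let $W$ be an equivariant vector bundle on $X$. Put $X^{ss}=p^{-1}(P^{ss})$ and $F_i=X^{\gamma_i}\cap p^{-1}(Z_i)$. Then
\begin{multline*}
\chi([X/G],W\otimes[\oO_X^\vir])-\chi([X^{ss}/G],W\otimes[\oO_X^\vir])\\
=\sum_i\chi_i\Big(e(\mathfrak g/\mathfrak g_i)\,p_*\frac{W\otimes[\oO_{F_i}^\vir]}{e(N^\vir)}\Big).
\end{multline*}
\end{cor}

\begin{proof}
Apply \eqref{TW} to $\alpha=p_*(W\otimes[\oO_X^\vir])$. By the self-intersection formula, $\alpha|_{Z_i}/e(N_{Z_i/P})$ is the restriction to $Z_i$ of $\iota_*^{-1}\alpha\in K_0^{G_i}(P^{\gamma_i})_\Sigma$. Since $\iota_*^{-1}$ commutes with $p_*$, the result follows from Theorem~\ref{main} for $\gamma_i(\bC^*)\subset G_i$.
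\end{proof}

The first term does not depend on the linearization. Subtracting the formulas for two linearizations therefore gives a wall crossing formula, and the wall need not be simple.

\appendix

\section{Comparison of Cosection Localized Gysin Maps}

Let $(L,\Ob,j)$ be a datum on $X$ with a cosection $\sigma$. Let $b\colon\tilde X\to X$ be the blowup along $X(\sigma)$, with exceptional divisor $D$. Put $\Ob'=\ker(b^*\Ob\to\oO(-D))$, and let $\fN'\subset\fN|_{\tilde X}$ be the preimage of $\Ob'$. These form a datum with models $[E_0\to\ker(E_1\to\oO(-D))]$.

Let $\aA$ be a sheaf on $\fN(\sigma)$ and $\aA'$ its pullback to $\fN'$. The kernel and cokernel of $\aA\to b_*\aA'$, and the higher direct images of $\aA'$, are supported over $X(\sigma)$. They define a class $R_\aA\in K_0(\fN|_{X(\sigma)})$ with $[\aA]=b_*[\aA']+R_\aA$. The localized Gysin map of \cite{KL2} and \cite[Definition 4.3]{KS2}, with pullbacks and pushforwards taken on these algebraic stacks, is
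\begin{equation}\label{KL}
(b|_D)_*\big(D^\vee\cdot0^!_{\Ob'}[\aA']\big)+0^!R_\aA.
\end{equation}
Here $D^\vee\cdot[A]$ is the class of the kernel minus the class of the cokernel of $A\to A(D)$.

\begin{prop}\label{compare}
The class \eqref{KL} equals $0^!_\sigma[\aA]$.
\end{prop}

\begin{proof}
By Proposition~\ref{biv} and d\'evissage, it suffices to show that $0^!_\sigma[\bB]=D^\vee\cdot0^!_{\Ob'}[\bB]$ for a coarse sheaf $\bB$ on $\fN'$. For a chart $V$ of $b^*\Ob$, put $V'=\ker(V\to\oO(-D))$. The sheaf $\bB_V$ is pushed forward from $V'$, and $\sigma$ is the canonical section $s_D$ of $\oO(D)\subset V^\vee$. So there is an exact sequence of $2$-periodic complexes
\[
0\lr\kK_{V'}(\bB)(D)[1]\lr\kK_V(\bB)\lr\kK_{V'}(\bB)\lr0,
\]
natural in the chart, where the outer terms are formed with the zero cosection. A local splitting $V=V'\oplus\oO(-D)$ shows that the connecting maps are multiplication by $s_D$. The glued six-term exact sequence gives the claim.
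\end{proof}

\end{document}
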